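# Complex Wishart matrices with arbitrary covariance: a sharp criterion for Tracy–Widom fluctuations at the edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach an explicit ratio $\varepsilon$ to each soft edge of a complex correlated Wishart matrix. With no assumption on the population covariance or on the dimensions, the extremal eigenvalues at $p$ distinct edges are within Kolmogorov distance $C_p(\max\varepsilon)^{5/4}$ of independent Tracy–Widom variables. At regular edges we obtain the optimal rate $N^{-2/3}$. The condition $\varepsilon\to0$ is necessary and sufficient for convergence to the Airy point process. For the largest eigenvalue, it is necessary and sufficient for a Tracy–Widom limit under any normalization. At the hard edge, we find the exact order of the distance to the Bessel law.

## 1. Introduction

*The model.* Let $X$ be an $N\times n$ matrix of independent standard complex Gaussians, and let $\Sigma$ be an $n\times n$ positive definite matrix with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. We study the positive eigenvalues $x_1>\dots>x_{\min(n,N)}$ of
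$$W=X\Sigma X^*.$$

*Regular edges.* After the work of Baik, Ben Arous and Péché [BBP], El Karoui [EK2] and Onatski [O] proved Tracy–Widom fluctuations of $x_1$ for a large class of $\Sigma$. The closest work to ours is that of Hachem, Hardy and Najim [HHN]. They proved Tracy–Widom fluctuations and asymptotic independence at all *regular* soft edges, and a Bessel limit at the hard edge. They assume that $n/N$ and the spectral measure of $\Sigma$ converge, and that $\Sigma$ and $\Sigma^{-1}$ are bounded. Regularity means that the critical point attached to the edge stays away from all the $\lambda_j^{-1}$. The extensions to real or non-Gaussian entries [BPZ, LS, KY, FJ] also assume regularity.

*Nonregular edges.* Here the known results concern particular families: finitely many spikes [BBP], cusps [HHN2], and populations with a thin upper tail [KLP]. For related models, Péché [P] treats perturbations of growing rank, and Johansson [J] treats power-law parameters.

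*Rates.* For $\Sigma=I$ the rate of convergence is $N^{-2/3}$ [EK1], and Bornemann [B2] gives an asymptotic expansion. For general $\Sigma$, the bounds we know of are $N^{-1/3+o(1)}$ or weaker; see [W, SX].

*Main results.* We replace all the above assumptions on $\Sigma$, $n$ and $N$ by one number $\varepsilon$, defined in (2.2), which plays the role of Lyapunov's ratio in the central limit theorem.

**Theorem 1.** *Let $n$, $N$ and $\Sigma$ be arbitrary.*

(a) *The extremal eigenvalues at distinct soft edges are approximately independent and Tracy–Widom distributed, with error $O(\varepsilon^{5/4})$. At regular edges the error is $O(N^{-2/3})$.*

(b) *The rescaled eigenvalues at a soft edge converge to the Airy point process if and only if $\varepsilon\to0$.*

(c) *Some affine normalization of $x_1$ has a Tracy–Widom limit if and only if $\varepsilon\to0$ at the rightmost edge.*

(d) *If $n-N\neq0$ is fixed, the distance from the smallest eigenvalue to the Bessel law has exact order $\operatorname{Tr}\Sigma^{-2}/(\operatorname{Tr}\Sigma^{-1})^2$.*

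We do not treat real or non-Gaussian entries. At edges other than the rightmost, necessity is proved for the point process, and not for the law of a single eigenvalue.

The main tool is a family of three algebraic curves that are descent contours for every $\Sigma$ at once. Fixed rays play a similar role in [J]. As in [B1, HHN], independence comes from the smallness of off-diagonal blocks of the kernel. The rate uses the fact, familiar from [FF], that an antisymmetric perturbation does not change a Fredholm determinant to first order.

*Organization of the paper.* Section 2 defines the edges and $\varepsilon$. Section 3 states parts (a)–(d) precisely, as Theorems 2–5. They are proved in Sections 4–7.

## 2. Edges and extremal eigenvalues

Put $a_j=1/\lambda_j$ and
$$G(z)=\frac Nz+\sum_{j=1}^n\frac1{a_j-z}.$$
A *soft edge* is a real point $d\notin\{0,a_1,\dots,a_n\}$ with $G'(d)=0$ and $G''(d)\ne0$. Its *location* is $b=G(d)$. By [SC], the numbers $b/N$ are the positive endpoints of the support of the deterministic equivalent of the spectral measure of $W/N$. Set
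$$t_0=-\frac1d,\qquad t_j=\frac1{a_j-d},\qquad c_j=t_j(t_j-t_0)=\frac{a_jt_j^2}{d}\quad(1\le j\le n).$$
Sums run over $1\le j\le n$. The equation $G'(d)=0$ reads $\sum t_j^2=Nt_0^2$. It gives
$$b=d\sum c_j>0,\qquad \kappa:=\tfrac12G''(d)=\sum t_j^3-Nt_0^3=\sum c_jt_j.$$
With $u=z-d$, it also gives
$$G(z)-b=\frac{u^2}{z}\sum\frac{a_jt_j^2}{a_j-z}=\frac{u^2}{1-t_0u}\Big(\kappa+u\sum\frac{c_jt_j^2}{1-t_ju}\Big).\tag{2.1}$$

Define
$$\sigma=|\kappa|^{1/3},\qquad q=\sum|c_j|(|c_j|+t_j^2),\qquad\tau=\max_{0\le j\le n}|t_j|,$$
and, with $y_j=d\lambda_j$,
$$\varepsilon=\frac q{\sigma^4}=\frac{\sum y_j^2(1+|y_j|)(1-y_j)^{-4}}{\big|\sum y_j^2(1-y_j)^{-3}\big|^{4/3}},\qquad \eta=\varepsilon+\frac\tau\sigma.\tag{2.2}$$
Since $t_0\kappa=\sum c_j(t_j^2-c_j)$, and $(|t_j|-|t_0|)^2\le|c_j|$ whenever $|t_j|\ge|t_0|$, we have
$$|t_0\kappa|\le q\le2\sum c_j^2+|t_0\kappa|,\qquad \tau\le|t_0|+q^{1/4}.\tag{2.3}$$
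In particular $\eta\le3\varepsilon^{1/4}$ when $\varepsilon\le1$.

Let $k=\#\{j:a_j<d\}$ if $d>0$, and $k=N$ if $d<0$. With the real cube root, the *rescaled extremal eigenvalue* is
$$\chi=\frac{x_{k+1}-b}{\kappa^{1/3}}\quad\text{if }\kappa>0\text{ (right edge)},\qquad \chi=\frac{x_k-b}{\kappa^{1/3}}\quad\text{if }\kappa<0\text{ (left edge)}.$$
At regular edges this is the normalization of [HHN].

These eigenvalues exist. If $d>0$, each $a_j<d$ has $|t_j|>|t_0|$, so $k<N$. Also $c_j>0$, so $\kappa>0$ forces $k<n$, and $\kappa<0$ forces $k\ge1$. If $d<0$, then $0<t_j<t_0$, so $n>N$ and $\kappa<0$.

Multiplying $\Sigma$ by a constant does not change $\chi$, $\varepsilon$ or $\eta$. We use this freely to normalize.

## 3. Fluctuations at the edges

Let $K_{\rm Ai}$ be the Airy kernel, and let $F_2(s)=\det(I-K_{\rm Ai})_{L^2(s,\infty)}$ be the Tracy–Widom distribution function [TW]. We use the following standard facts:

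- $0\le K_{\rm Ai}\le I$ as an operator, and $(\partial_s+\partial_{s'})K_{\rm Ai}(s,s')=-\mathrm{Ai}(s)\mathrm{Ai}(s')$.
- As $s\to+\infty$, $K_{\rm Ai}(-s,-s)\sim\sqrt s/\pi$ and $1-F_2(s)\sim e^{-\frac43s^{3/2}}/(16\pi s^{3/2})$.

### 3.1. Soft edges

**Theorem 2.** *For each $p\ge1$ there is a constant $C_p$, depending only on $p$, with the following property. Let $d_1,\dots,d_p$ be distinct soft edges, and put $\varepsilon=\max_l\varepsilon_l$ and $\eta=\max_l\eta_l$. Then*
$$\sup_{s\in\mathbb R^p}\Big|\mathbb P(\chi_1\le s_1,\dots,\chi_p\le s_p)-\prod_{l=1}^pF_2(s_l)\Big|\le C_p\min(\varepsilon\eta,\varepsilon^{5/4}).$$

**Theorem 3.** *Along any sequence of models and soft edges, the point process $\sum_i\delta_{(x_i-b)/\kappa^{1/3}}$ converges in law, for the vague topology, to the Airy point process if and only if $\varepsilon\to0$.*

Here are three consequences.

1. *Regular edges.* In the setting of [HHN], $\tau=O(1)$, $q=O(N)$ and $|\kappa|\asymp N$. The error in Theorem 2 is then $O(N^{-2/3})$. This order is attained for $\Sigma=I$ [B2].

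2. *Closing gaps.* Suppose that $|d|\asymp1$ and that $\tau$ and $\lambda_1$ are bounded. Then $q\asymp N$, and the Airy limit holds exactly when $|G''(d)|\gg N^{3/4}$.

3. *Almost square matrices.* If $n>N$, there is one edge with $d<0$, and it governs the smallest eigenvalue. There $\eta=2\varepsilon$ and $\varepsilon^{-3}=\sum y_j^2(1+|y_j|)^{-3}$. When $\lambda_1/\lambda_n$ is bounded, this sum is of order $\min(N,n-N)$. The error is then $O(\min(N,n-N)^{-2/3})$.

### 3.2. The largest eigenvalue

The rightmost edge is the unique $d\in(0,a_1)$ for which the numbers $p_j=d\lambda_j/(1-d\lambda_j)$ satisfy $\sum p_j^2=N$. It has $k=0$. Put
$$\mathcal M=\Big(\frac\sigma\tau\Big)^3=\frac{N+\sum p_j^3}{\max(1,p_1)^3}.$$

**Theorem 4.** *At the rightmost edge, $\sup_s|\mathbb P(\chi\le s)-F_2(s)|\le C\mathcal M^{-2/3}$, with $C$ absolute. Along any sequence of models, the following are equivalent:*

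(i) $\varepsilon\to0$;

(ii) $\mathcal M\to\infty$;

(iii) *there are deterministic $b'\in\mathbb R$ and $\sigma'>0$, depending on the model, such that $(x_1-b')/\sigma'$ converges in law to $F_2$.*

If $\lambda_1$ has multiplicity $m$, then $\mathcal M\ge\min(N,m)$, whatever the other $\lambda_j$ are. For the largest eigenvalue, this settles the case of spikes of growing rank, which is left aside in [HHN].

### 3.3. The hard edge

Let $S=\sum a_j$ and $\vartheta=\sum a_j^2/S^2$. Let $x_{\min}$ be the smallest positive eigenvalue, and $K_{{\rm Be},\alpha}$ the Bessel kernel, normalized as in [HHN].

**Theorem 5.** *Fix $\alpha\in\mathbb Z\setminus\{0\}$ and $s_0>0$. There are $c,C>0$, depending only on $\alpha$ and $s_0$, such that whenever $n=N+\alpha$,*
$$c\,\vartheta\le\sup_{0\le s\le s_0}\big|\mathbb P(4Sx_{\min}>s)-\det(I-K_{{\rm Be},\alpha})_{L^2(0,s)}\big|\le C\vartheta.$$

For bounded $\Sigma$ and $\Sigma^{-1}$, the correction of order $1/N$ was computed in [HHN2].

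## 4. Proof of Theorem 2: Tracy–Widom fluctuations and independence

### 4.1. Outline of the proof

We first construct contours that are valid for every $\Sigma$, and adapt them to small $\varepsilon$. We then expand the kernel at one edge and count the eigenvalues above that edge. Next we bound the kernel between two edges. Finally we compare Fredholm determinants. Constants $c,C>0$ are absolute unless stated otherwise.

### 4.2. The kernel

Put $\Phi(z)=z^N/\prod(1-\lambda_jz)$. By [BBP, O] (see [HHN, Proposition 4.2]), the $x_i$ form a determinantal process on $(0,\infty)$ with kernel
$$K(x,y)=\frac1{(2\pi i)^2}\oint_\Gamma dz\oint_\Theta dw\,\frac{e^{-xz+yw}}{w-z}\frac{\Phi(z)}{\Phi(w)}.\tag{4.1}$$
Here $\Gamma$ winds once around each $a_j$, and $\Theta$ is a small circle around $0$.

After the $w$-integration, the only poles in $z$ are the $a_j$. We may replace $\Theta$ by any circle centred at $0$, provided that we subtract the residue at $w=z$ for those $z$ inside it. This residue is a multiple of $e^{(y-x)z}$, so it contributes nothing when no component of $\Gamma$ crosses the circle. Since $x>0$, the contour $\Gamma$ may also go to infinity in the directions $\pm\pi/3$.

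Given an edge, set
$$e^{F(z)}=e^{-bu}\,\frac{\Phi(z)}{\Phi(d)},\qquad\zeta=\kappa^{1/3}u,\qquad f_s(z)=e^{F(z)-s\zeta}.$$
Then $F'=G-b$. We write $\omega$ for the value of $\zeta$ at $w$. For two edges $d_l$ and $d_{l'}$, possibly equal, define
$$\widetilde K_{ll'}(s,s')=\frac{\sqrt{\sigma_l\sigma_{l'}}}{(2\pi i)^2}\oint_\Gamma\oint_\Theta\frac{f_{l,s}(z)}{f_{l',s'}(w)}\frac{dw\,dz}{w-z}.\tag{4.2}$$
Up to a conjugation, which does not affect determinants, this is $K$ in the variables $x=b_l+\kappa_l^{1/3}s$ and $y=b_{l'}+\kappa_{l'}^{1/3}s'$.

### 4.3. Contours valid for every $\Sigma$

**Lemma 4.1.** *Let $w_0\notin\{0,a_1,\dots,a_n\}$ be real, $|w|=|w_0|$ and $\rho=|w-w_0|$. Then*
$$\operatorname{Re}F(w)=\operatorname{Re}F(w_0)-\frac{\rho^2}2\Big(F''(w_0)+\frac{F'(w_0)}{w_0}\Big)+\frac12\sum\phi(\beta_j\rho^2),$$
*where $\beta_j=a_j/(w_0(a_j-w_0)^2)$ and $\phi(v)=v-\log(1+v)\ge v^2/(2+2|v|)$.*

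*Proof.* We have $\operatorname{Re}(w-w_0)=-\rho^2/(2w_0)$ and $|w-a_j|^2=(w_0-a_j)^2(1+\beta_j\rho^2)$. Moreover $F''(w_0)+F'(w_0)/w_0=\sum\beta_j-b/w_0$. Substitute these in the definition of $F$. ∎

We now define the contours for $z$. For $\operatorname{Im}z>0$ write $z=|d|v^2$, with $v$ in the first quadrant, and let
$$P(v)=\frac{v^3}3-2\operatorname{sgn}(d)\,v-\frac1v,\qquad\text{so that}\qquad u^2z^{-3/2}dz=2|d|^{3/2}dP.$$
The point $z=d$ corresponds to $v_0=1$ or $v_0=i$, and $P(v)-P(v_0)\sim\frac43(v-v_0)^3$. Consider the level set $\operatorname{Re}P=\operatorname{Re}P(v_0)$ in the coordinates $\mu=1/|v|$ and $\nu=\cos\arg v$.

- If $d>0$, its equation is $4\nu^3-3(1+\mu^2)^2\nu+8\mu^3=0$. The left side is convex in $\nu\in[0,1]$, is positive at $\nu=0$, and equals $(1-\mu)^3(1+3\mu)$ at $\nu=1$. For $\mu<1$ it is negative at $\nu=(1+\mu^2)/2$. So for $\mu<1$ there are two roots in $(0,1)$, and the larger one defines a curve $\mathcal C_+$. For $\mu>1$ there is one root, which defines $\mathcal C_-$.
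- If $d<0$, we let $\mathcal C_+$ be the branch $\nu=\frac{\sqrt3}2(1-\mu^2)$, $\mu<1$. There is no $\mathcal C_-$.

We complete these curves by reflection in the real axis. Up to dilation by $|d|$, they do not depend on $\Sigma$. In the order listed, they leave $d$ at the angles $\pi/6$, $5\pi/6$ and $2\pi/3$.

The curve $\mathcal C_+$ encloses $(d,\infty)$ and tends to infinity with $|\arg z|\to\pi/3$. The curve $\mathcal C_-$ encloses $(0,d)$ and tends to $0$ with $|\arg z|\to\pi$. By compactness, on all three curves,
$$\big||z|-|d|\big|\ge c|u|,\qquad|\sin(\tfrac12\arg z)|\ge c\min(1,|u/d|).\tag{4.3}$$

**Lemma 4.2.** *On $\mathcal C_\pm$,*
$$\operatorname{Re}F(z)\le-\frac{c\,q\,|u|^4}{(1+\tau|u|)^2(1+|u/d|)}.$$

*Proof.* Take $\operatorname{Im}z>0$. By (2.1), $dF=2|d|^{3/2}U\,dP$, where $U=\sum a_jt_j^2\sqrt z/(a_j-z)$. As $z$ moves away from $d$ along the curve, $dP\in i\mathbb R_+$. Indeed, this holds near $v_0$, and $P'$ has no zero in the open quadrant. Hence
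$$d\operatorname{Re}F=-\frac{|u|^2}{|z|^{3/2}}\operatorname{Im}U\,|dz|,\qquad\operatorname{Im}U=\operatorname{Im}\sqrt z\,\sum a_jt_j^2\frac{a_j+|z|}{|a_j-z|^2}.$$

We claim that
$$\frac{a_j+|z|}{|a_j-z|^2}\ge c\,\frac{|z|}{|d|}\,\frac{(a_j+|d|)t_j^2}{(1+\tau|u|)^2}.$$
For $|z|\le2|d|$, this follows from $|a_j-z|\le(1+\tau|u|)/|t_j|$. For $|z|\ge2|d|$, the left side is at least $1/(a_j+|z|)\ge|d|/(|z|(a_j+|d|))$. The claim then follows from $(a_j+|d|)|t_j|\le3\tau|d|$ and $|z|\le2|u|$.

Now $\sum a_j(a_j+|d|)t_j^4=d^2q$. Together with (4.3), this gives
$$d\operatorname{Re}F\le-\frac{c\,q\,|u|^3}{(1+\tau|u|)^2(1+|u/d|)}\,|dz|.$$
Integrating from $d$ proves the lemma. ∎

### 4.4. Contours for small $\varepsilon$

We may assume that $\varepsilon\le\varepsilon_0$, a small absolute constant, since otherwise Theorem 2 is trivial. Normalize $\sigma=1$. Then $\kappa=\pm1$, and (2.3) gives $1/|d|\le\varepsilon$ and $\tau\le2\varepsilon^{1/4}$. Put
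$$R=\tfrac1{10}\varepsilon^{-1/4},\qquad R'=c_0/\varepsilon,\qquad L=10\log(1/\varepsilon),$$
where $c_0$ is a small absolute constant, chosen before $\varepsilon_0$. Note that $b\ge|d|/\tau>L$.

By (2.1), there is a real $\gamma$ with $|\gamma|\le2\varepsilon$ such that
$$\frac{dF}{d\zeta}=\zeta^2+\gamma\zeta^3+O(\varepsilon\eta|\zeta|^4)\qquad\text{for }|\zeta|\le\frac1{2\tau}.\tag{4.4}$$
Moreover,
$$\frac{dF}{d\zeta}=\zeta^2+O(\varepsilon|\zeta|^3)\tag{4.5}$$
holds in that disc. It also holds when $|\zeta|\le R'$ and $|\operatorname{Im}\zeta|\ge|\zeta|/5$, because $|1-t_ju|\ge1/5$ there.

In the upper half of the $\zeta$-plane, one of the curves $\mathcal C_\pm$ leaves $0$ at the angle $\pi/6$ (if $d>0$) or $\pi/3$ (if $d<0$). Call it $\mathcal C$. If $d>0$, the other curve $\mathcal C'$ leaves at the angle $5\pi/6$. On $|\zeta|=R'$, their arguments differ from these angles by $O(c_0)$. Define two paths, and complete them by reflection.

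- $\Gamma_1$ follows the segment $[1,1+iR]$, and then the direction $e^{i\pi/4}$ until $|\zeta|=R'$. It then follows the circle $|\zeta|=R'$ to $\mathcal C$, and continues along $\mathcal C$.
- $\Gamma_0$, which is present only if $d>0$, follows the circle $|\zeta|=R$ from $-R$ to $Re^{11\pi i/12}$. It then goes radially to $|\zeta|=R'$, follows that circle to $\mathcal C'$, and continues along $\mathcal C'$.

Suitably oriented, $\Gamma=\Gamma_0\cup\Gamma_1$ winds once around each $a_j$. It consists of boundedly many algebraic arcs of bounded degree. Hence its length in any disc of radius $r$ is at most $Cr$, and it meets any circle centred at $z=0$ in at most $C$ points.

For $1\le h\le2$, let $\Theta_h$ be the circle centred at $z=0$ through the point $\zeta=-h$.

**Lemma 4.3.** *The contour $\Gamma$ is at distance at least $1$ from $\Theta_h$. For $|s|\le L$,*
$$|f_s|\le Ce^{-s-|\zeta|}\ \text{ on }\Gamma,\qquad|1/f_s|\le Ce^{-hs-|\omega+h|^2/2}\ \text{ on }\Theta_h.$$
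*On $\Gamma\setminus[1-iR,1+iR]$, we have $|f_s|\le e^{-R-|\zeta|}$.*

*Proof.* The radial coordinate $\kappa\operatorname{sgn}(d)(|z|-|d|)$ equals $\operatorname{Re}\zeta+O(\varepsilon|\zeta|^2)$ for $|\zeta|\le R'$. Using also (4.3), it is at least $1/2$ on $\Gamma_1$ and at most $-3$ on $\Gamma_0$. It equals $-h$ on $\Theta_h$. This gives the distance.

On $\Theta_h$, Lemma 4.1 and (4.4) give $\operatorname{Re}F\ge\frac34|\omega+h|^2-C$. Also $\operatorname{Re}\omega=-h+O(\varepsilon|\omega+h|^2)$, and the bound on $1/f_s$ follows.

On the vertical segment, $\operatorname{Re}F=-(\operatorname{Im}\zeta)^2+O(1)$. On the rest of $\Gamma$ we have $|\zeta|\ge R\gg L$, so it suffices to prove $\operatorname{Re}F\le-cR|\zeta|$ there. We check each piece in the upper half-plane.

- On the ray of $\Gamma_1$, we have $\operatorname{Re}\zeta^3\le-|\zeta|^2\operatorname{Re}\zeta$ and $\varepsilon|\zeta|^2\le C(c_0+\varepsilon^{1/2})\operatorname{Re}\zeta$. So (4.5) gives $\operatorname{Re}F\le-|\zeta|^2/4$.
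- On the first two pieces of $\Gamma_0$, and on the arc of radius $R'$ when $d<0$, we have $\cos(3\arg\zeta)\le-1/2$. So $\operatorname{Re}F\le-c|\zeta|^3$.
- On $\mathcal C$ and $\mathcal C'$ with $|\zeta|\ge R'$, Lemma 4.2 gives $\operatorname{Re}F\le-c\varepsilon^{-1/2}|\zeta|$.
- On the arcs of radius $R'$ when $d>0$, we have $\sin(3\arg\zeta)\ge1/2$. By (4.5), $\operatorname{Re}F$ decreases with $\arg\zeta$, so it is largest at the endpoint on $\mathcal C$ or $\mathcal C'$. ∎

### 4.5. Asymptotic analysis at one edge

**Proposition 4.4.** *There is a fixed antisymmetric kernel $K_4$, with $|K_4(s,s')|\le Ce^{-s-s'}$, such that for $|s|,|s'|\le L$,*
$$\widetilde K_{ll}(s,s')=K_{\rm Ai}(s,s')+\gamma K_4(s,s')+O(\varepsilon\eta\,e^{-s-s'}).$$

*Proof.* Use $\Gamma$ and $\Theta_1$ in (4.2). By Lemma 4.3, up to an error $O(e^{-R/2})$ we may keep only the vertical segment of $\Gamma$ and the arc of $\Theta_1$ near $-1$ on which $|\operatorname{Im}\omega|\le R$. Move this arc to $[-1-iR,-1+iR]$. This adds two short horizontal pieces, on which $\operatorname{Re}F\ge R^2/2$. All these errors are $O(\varepsilon^2e^{-s-s'})$.

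Now use $w-z=\kappa(\omega-\zeta)$ and the orientations of the contours. In each of the cases ($d>0$ with $\kappa=\pm1$, and $d<0$), we are left with
$$\frac1{(2\pi i)^2}\int_{1-iR}^{1+iR}d\zeta\int_{-1-iR}^{-1+iR}d\omega\,\frac{e^{F(z)-F(w)-s\zeta+s'\omega}}{\zeta-\omega}.$$
By (4.4),
$$e^{F(z)-F(w)}=e^{(\zeta^3-\omega^3)/3}\Big(1+\frac\gamma4(\zeta^4-\omega^4)+O\big(\varepsilon\eta(|\zeta|^8+|\omega|^8)\big)\Big).$$
The prefactor has Gaussian decay, so we may extend both segments to full lines. The first term gives $K_{\rm Ai}$, and the second defines $\gamma K_4$. The substitution $(\zeta,\omega)\mapsto(-\omega,-\zeta)$ shows that $K_4$ is antisymmetric. ∎

Let $\mathcal N(x)=\#\{i:x_i>x\}$. The next result is a quantitative form of exact separation.

**Proposition 4.5.** *For $0\le s\le L$, we have $\mathbb P(\mathcal N(b+\kappa s)\ne k)\le Ce^{-2s}$.*

*Proof.* Put $x=b+\kappa s$ and $\mathcal N=\mathcal N(x)$. By Lemma 4.3,
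$$\mathcal I:=\int_\Gamma|f_s|\,|dz|\int_{\Theta_1}|1/f_s|\,|dw|\le Ce^{-2s}.$$

Let $d>0$. We derive identities for distinct $a_j$; they extend to all $\Sigma$ by continuity. With $r_j=\operatorname{Res}_{a_j}\Phi$, the kernel is a sum of $n$ rank-one terms, one for each pole. Integrating over $(x,\infty)$ gives $\mathbb E\mathcal N=\operatorname{Tr}T$ and $\operatorname{Var}\mathcal N=\operatorname{Tr}T-\operatorname{Tr}T^2$, where
$$T_{ij}=\frac{r_je^{-a_jx}}{2\pi i}\oint_\Theta\frac{e^{xw}\,dw}{(w-a_i)(a_j-w)\Phi(w)}$$
and $\Theta$ is small.

Let $T'$ be the same matrix with $\Theta_1$ in place of $\Theta$. Since $1/\Phi$ vanishes at every $a_j$, only the diagonal entries change. We find $T=T'+\Pi$, where $\Pi$ is the diagonal projection onto the $k$ indices with $a_j<d$. Therefore
$$\mathbb E(\mathcal N-k)^2=(\operatorname{Tr}T')^2+\operatorname{Tr}T'-2\operatorname{Tr}\Pi T'-\operatorname{Tr}T'^2.$$
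Summing residues gives
$$\operatorname{Tr}T'=-\frac1{(2\pi i)^2}\oint_\Gamma\oint_{\Theta_1}\frac{f_s(z)}{f_s(w)}\frac{dw\,dz}{(z-w)^2}.\tag{4.6}$$
The trace of $\Pi T'$ is the same integral over the inner component of $\Gamma$. The trace of $T'^2$ is the analogous fourfold integral, with denominator $(w-z')(z'-w')(w'-z)(z-w)$. Hence $\mathbb E(\mathcal N-k)^2\le C(\mathcal I+\mathcal I^2)$.

Let $d<0$. Then $\mathbb P(\mathcal N\ne N)\le\int_0^xK(y,y)\,dy$. Take for $\Gamma$ a large circle, and use
$$\int_0^xe^{-y(z-w)}dy=\frac{1-e^{-x(z-w)}}{z-w}.$$
The term $1$ contributes nothing, because $\Phi(z)/(z-w)^2=O(z^{-2})$ at infinity. The other term is the integral (4.6) up to sign, which is at most $C\mathcal I$. ∎

### 4.6. Asymptotic analysis between two edges

We now drop the normalization $\sigma=1$. Let $d\neq d'$ be two edges, let $D=|d-d'|$, and let primes refer to $d'$. Here $\varepsilon\le\varepsilon_0$ and $\eta$ denote the maxima over the edges considered, and $R$ and $L$ are defined from this $\varepsilon$. Each edge keeps its own contours.

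**Lemma 4.6.** *We have $\sigma D\ge\max(R,c/\eta)$, $\ \sigma\sigma'D^2\ge c/(\varepsilon\eta)$ and $|b-b'|\ge\sigma R^2/4$.*

*Proof.* By (4.5) and Cauchy's estimate, $G'$ has no zero with $0<|\zeta|\le\max(R,c/\eta)$. This is the first claim.

For the second claim, assume $\sigma\ge\sigma'$. It suffices to show that $\sigma D\ge c/\varepsilon$. If $D>|d|/2$, this follows from (2.3). Otherwise, differentiate (2.1) at $z=d'$ and use $G'(d')=0$. This gives
$$\Big|\sum a_jt_j^2t_j'\Big|\le D\sum a_jt_j^2t_j'^2.$$
Now $t_j'-t_j=(d'-d)t_jt_j'$, while $\sum a_jt_j^3=d\kappa$ and $\sum a_jt_j^4\le|d|q$. Hence
$$|d|\sigma^3\le D\sum a_j(t_j^2t_j'^2+|t_j^3t_j'|)\le3D|d|(q+q')\le6D|d|\varepsilon\sigma^4.$$

Finally, suppose that $|b-b'|<\sigma R^2/4$. By (4.5) and Rouché's theorem, $G-b'$ has exactly two zeros in $|\zeta|<R$. At least one of them is nonreal or satisfies $G'\le0$. But (2.1), written at $d'$, shows that every zero of $G-b'$ other than $d'$ is real and satisfies $G'>0$. So $\sigma D<R$, which contradicts the first claim. ∎

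**Proposition 4.7.** *Put $\varpi(s)=e^{-s}+e^{-2s}$. For $l\ne l'$ and $|s|,|s'|\le L$,*
$$|\widetilde K_{ll'}(s,s')|\le C\sqrt{\varepsilon\eta}\;\varpi(s)\varpi(s').$$

*Proof.* Write $d=d_l$, $d'=d_{l'}$, $f=f_{l,s}$ and $g=1/f_{l',s'}$. Use the contour $\Gamma$ of $d$ and the circles $\Theta_h$ of $d'$. For $z$ outside $\Theta_{3/2}$, integrate in $w$ over the smaller of $\Theta_1$ and $\Theta_2$. For $z$ inside, use the larger one and subtract the residue at $w=z$.

In both cases $\sigma'|w-z|\ge1/2$. By Lemma 4.3, the $w$-integral is at most $C\varpi(s')/(1+\sigma'|z-d'|)$. Apart from the factor $C\varpi(s)\varpi(s')$, the double integral therefore contributes at most
$$\sqrt{\sigma\sigma'}\int_\Gamma\frac{e^{-\sigma|z-d|}\,|dz|}{1+\sigma'|z-d'|}\le\frac C{D\sqrt{\sigma\sigma'}}+C\sqrt{\sigma D}\,e^{-\sigma D/2}.$$
The second term comes from the region $|z-d'|\le D/2$. There we used $(1+t)^{-1}\le t^{-1/2}$ and the length bound for $\Gamma$.

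The residue term is $\sqrt{\sigma\sigma'}/(2\pi i)$ times the integral of $fg$ over the part of $\Gamma$ inside $\Theta_{3/2}$. The function $fg$ is a multiple of $e^{(y-x)z}$, so it is entire and has constant modulus on vertical lines. By symmetry, its integral is a signed sum of at most $C$ integrals over segments $[\bar z_*,z_*]$, with $z_*\in\Gamma\cap\Theta_{3/2}$. Since $|\operatorname{Im}z_*|\le\sqrt{|z_*-d||z_*-d'|}$, each segment contributes at most
$$C\varpi(s)\varpi(s')\sqrt{\sigma|z_*-d|\,\sigma'|z_*-d'|}\;e^{-\sigma|z_*-d|-\sigma'|z_*-d'|}\le C\varpi(s)\varpi(s')\,e^{-\min(\sigma,\sigma')D/4}.$$
Lemma 4.6 completes the proof. ∎

### 4.7. End of the proof

Constants may now depend on $p$. Put $m=\max(0,-s_1,\dots,-s_p)$ and $m_0=(\log\frac1\varepsilon)^{3/4}$. Assume first that $m\le m_0$ and that all $s_l\le L$.

The windows $b_l+\kappa_l^{1/3}(s_l,L)$ are disjoint by Lemma 4.6. By Proposition 4.5, outside an event of probability $Ce^{-2L}$, we have $\chi_l\le s_l$ exactly when the $l$th window contains no eigenvalue. Hence
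$$\mathbb P(\chi_l\le s_l\text{ for all }l)=\det\big(I-(\widetilde K_{ll'})\big)_{\bigoplus_lL^2(s_l,L)}+O(\varepsilon^2).$$

Write $(\widetilde K_{ll'})=A+E_1+E_2$. Here $A=\bigoplus K_{\rm Ai}$, and $E_1$ consists of the diagonal blocks $\gamma_lK_4$ and all the off-diagonal blocks. These kernels are smooth on bounded intervals, hence trace class. Propositions 4.4 and 4.7 give
$$\operatorname{Tr}E_1=0,\qquad\|E_1\|_2\le C\sqrt{\varepsilon\eta}\,e^{4m},\qquad\|E_2\|_2+|\operatorname{Tr}E_2|\le C\varepsilon\eta\,e^{4m}.$$

Consider the entire function $\mathcal D(t)=\det(I-A-tE_1-t^2E_2)$. The operator $(I-A)^{-1}$ is symmetric and block diagonal, and the diagonal blocks of $E_1$ are antisymmetric. Thus $\mathcal D'(0)=0$.

Let $r=c(\varepsilon\eta)^{-1/2}e^{-4m}$, which is at least $2$. We use Carleman's inequality
$$|\det(I-B)|\le\exp\big(-\operatorname{Re}\operatorname{Tr}B+\tfrac12\|B\|_2^2\big),$$
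together with $\|A\|_2^2\le\operatorname{Tr}A$. They give $|\mathcal D(t)|\le Ce^{-\operatorname{Tr}A/4}$ for $|t|\le r$. Since $\operatorname{Tr}A\ge cm^{3/2}-C$, Cauchy's estimate yields
$$|\mathcal D(1)-\mathcal D(0)|\le C\varepsilon\eta\,e^{8m-cm^{3/2}}\le C\varepsilon\eta.$$
Also $\mathcal D(0)=\prod F_2(s_l)+O(\varepsilon^2)$. This proves the bound $C\varepsilon\eta$ in the range considered.

The remaining values of $s_l$ follow by monotonicity. Indeed, $F_2(-m_0)\le Ce^{-cm_0^{3/2}}\le\varepsilon^2$ and $1-F_2(L)\le\varepsilon^2$, and the bound for one edge controls $\mathbb P(\chi_l\le-m_0)$ and $\mathbb P(\chi_l>L)$. Finally, $\varepsilon\eta\le3\varepsilon^{5/4}$. ∎

## 5. Proof of Theorem 3: necessity of the criterion

Sufficiency follows from Proposition 4.4. Suppose now that the process converges to the Airy process while $\varepsilon\ge c$. We pass to subsequences freely, and constants may depend on the sequence.

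In (4.1), take $\Gamma=\mathcal C_+\cup\mathcal C_-$ and $\Theta=\{|w|=|d|\}$. These contours meet only at $d$. By (4.3), $|z-w|\ge c(|z-d|+|w-d|)$, so the integral converges absolutely. On $\Theta$, Lemma 4.1 gives
$$\operatorname{Re}F(w)=\tfrac12\sum\phi(c_j|w-d|^2)\ge0.\tag{5.1}$$

*Step 1: compactness.* Suppose that $|t_0|/q^{1/4}\to\infty$, and normalize $|d|=1$. Then $q\to0$, $\tau\le2$ and $\sigma^3\le q$. For $b\le x\le b+1$, Lemma 4.2 and (5.1) give
$$K(x,x)\le C+C\int_1^\infty e^{-cqr}\frac{dr}r\le C\log\frac1q.$$
So $[b,b+\sigma]$ is empty with probability tending to $1$. This contradicts the Airy limit.

We may therefore normalize $q=1$ and assume $|t_0|\le C$. Then $\tau$ and $\sigma$ are bounded, and $b\ge|d|q/(3\tau^2)\ge c$. Lemma 4.2 gives $\operatorname{Re}F\le C-c|u|$ on $\Gamma$. On $\Theta$ we have
$$\operatorname{Re}F\ge c|w-d|^2-C.\tag{5.2}$$
This is clear if $d$ is bounded. If $|d|\to\infty$, then $\sum c_j^2\ge1/3$ by (2.3), and (5.2) follows from (5.1).

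Consequently $e^{d(x-y)}K(x,y)$ is holomorphic and bounded for $x,y$ in a fixed complex neighbourhood of $b$. If $\sigma\to0$, the interval $[b,b+\sigma]$ would again be empty with high probability. So $\sigma\asymp1$, and we renormalize to $\sigma=1$.

The rescaled kernel (4.2) satisfies
$$(\partial_s+\partial_{s'})\widetilde K(s,s')=-H(s)J(s'),\tag{5.3}$$
where
$$H(s)=-\frac\kappa{2\pi i}\oint_\Gamma f_s\,dz,\qquad J(s)=\frac1{2\pi i}\oint_\Theta\frac{dw}{f_s}.$$
By Montel's theorem, $\widetilde K$ and $H$ converge near $0$. By (5.2), $J$ converges on all of $\mathbb C$. We keep the same letters for the limits.

*Step 2: identification of $J$.* Hadamard's inequality bounds all the correlation functions near $0$, so they converge to those of the Airy process. Thus, near $0$,
$$\widetilde K(s,s)=K_{\rm Ai}(s,s),\qquad\widetilde K(s,s')\widetilde K(s',s)=K_{\rm Ai}(s,s')^2.$$
Differentiating the first identity gives $HJ=\mathrm{Ai}^2$. Put $Z=\mathrm{Ai}(s)\mathrm{Ai}(s')K_{\rm Ai}(s,s')$, and apply $\partial_s+\partial_{s'}$ to the second identity. The two numbers
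$$H(s)J(s')\widetilde K(s',s)\qquad\text{and}\qquad H(s')J(s)\widetilde K(s,s')$$
then have sum $2Z$ and product $Z^2$. Hence both equal $Z$.

With $g=H/\mathrm{Ai}=\mathrm{Ai}/J$, this says that $\widetilde K(s,s')=g(s)K_{\rm Ai}(s,s')/g(s')$. Substituting in (5.3) shows that $g'/g$ is constant. Therefore
$$J(s)=c_1e^{\beta s}\mathrm{Ai}(s),\qquad c_1\ne0,\quad\beta\in\mathbb R.$$

*Step 3: the contradiction.* If $d$ is bounded, then $\Theta$ is bounded, so $J$ has exponential type. This is impossible, because $\mathrm{Ai}$ has order $3/2$.

If $|d|\to\infty$, then (5.2) shows that $J$ is, up to a constant and a reflection, the Fourier transform of a weak $L^2$ limit $\psi(y)$ of $e^{-F(de^{iy/d})}$. By (2.1), $\psi(y)=1+O(|y|^3)$ near $0$. Since $J\in L^2(\mathbb R)$, we must have $\beta>0$. The formula $\int e^{\lambda s}\mathrm{Ai}(s)\,ds=e^{\lambda^3/3}$, valid for $\operatorname{Re}\lambda>0$, then gives $|\psi(y)|=c_2e^{-\beta y^2}$. This contradicts the expansion of $\psi$ at $0$. ∎

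## 6. Proof of Theorem 4: the largest eigenvalue

At the rightmost edge, $t_1\ge t_2\ge\dots>0$ and $t_j^2\le c_j\le2\tau t_j$. Hence $\max(|t_0|\kappa,t_1^4)\le q\le4\tau\kappa$, and so
$$\mathcal M^{-4/3}\le\varepsilon\le4\mathcal M^{-1/3},\qquad\eta\le5\mathcal M^{-1/3}.$$
With Theorem 2, this gives the error bound and (i) ⇔ (ii) ⇒ (iii). Now assume (iii), and suppose that $\mathcal M$ is bounded along a subsequence. We again pass to subsequences freely.

*The case of constant $N$.* Normalize $\sum\lambda_j^2=1$, and assume that each $\lambda_j$ converges, with $\lambda_j=0$ for $j>n$. Let $X_j$ be the columns of $X$. By the central limit theorem, $W-(\operatorname{Tr}\Sigma)I$ converges in law to $\sum_j(\lim\lambda_j)(X_jX_j^*-I)$ plus a multiple of an independent GUE matrix.

If $\lim\lambda_1>0$, the largest eigenvalue of this limit has right tail at least $ce^{-Cs}$, as the $(1,1)$ entry shows. Otherwise the limit is a GUE matrix, and the tail is Gaussian. In neither case is the law an affine image of $F_2$. This contradicts the convergence of types theorem.

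*The case $N\to\infty$.* Normalize $\sigma=1$, so that $\sum t_j^3+N|t_0|^3=1$ and $t_0\to0$. Assume that each $t_j$ converges, and keep the name $t_j$ for its limit. Then $t_1>0$; let $m$ be its multiplicity in the limit, and put $\beta=1-\sum t_j^3\ge0$. Locally uniformly away from the poles, $F(d+u)\to-\Lambda(-u)$, where $\Lambda(0)=0$ and
$$\Lambda'(\theta)=\theta^2\Big(\beta+\sum\frac{t_j^3}{1+t_j\theta}\Big).$$
For $\theta>0$ we have $\Lambda''>0$ and
$$\Lambda'''=2\beta+2\sum\frac{t_j^3}{(1+t_j\theta)^3},\qquad\Lambda''''<0.\tag{6.1}$$
For large $s$, define $\theta$ by $\Lambda'(\theta)=s$, and let $\Lambda^*(s)=s\theta-\Lambda(\theta)$. Then $\sqrt s\le\theta\le Cs$, $\ c\le\Lambda''(\theta)\le2\theta$ and $\Lambda^*(s)\ge\frac23s^{3/2}$.

Let $\mathcal N=\mathcal N(b+s)$. Then
$$\mathbb E\mathcal N-\tfrac12\mathbb E\mathcal N(\mathcal N-1)\le\mathbb P(\chi>s)\le\mathbb E\mathcal N.$$
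Use the trace formulas from the proof of Proposition 4.5, with $\Pi=0$, the contour $\mathcal C_+$, and the circle through $d-\theta$. Lemmas 4.1 and 4.2 justify dominated convergence. They show that every limit point of $\mathbb P(\chi>s)$ equals $\mathcal T(s)+O(e^{-2\Lambda^*(s)})$, where
$$\mathcal T(s)=\frac1{(2\pi i)^2}\iint\frac{e^{-\Lambda(-u)-su+\Lambda(-v)+sv}}{(u-v)^2}\,du\,dv.$$
Here $u$ runs upward along the rays $\arg u=\pm\pi/6$, and $v$ runs upward along $-\theta+i\mathbb R$.

Move a bounded part of the $u$-contour past the first pole $1/t_1$, which has order $m$. Uniformly in $v$, the $u$-integral is a nonzero constant times
$$s^{m-1}e^{-s/t_1}(1/t_1-v)^{-2}\,(1+O(1/s)).$$
Laplace's method applies to the $v$-integral. Indeed, Lemma 4.1 gives $|e^{\Lambda(\theta+iy)-\Lambda(\theta)}|\le e^{-\Lambda''(\theta)y^2/2}$, and (6.1) gives $|\Lambda'''(\theta+iy)|\le\Lambda'''(\theta)=o(\Lambda''(\theta)^{3/2})$. We obtain
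$$\mathcal T(s)\sim c\,s^{m-1}e^{-s/t_1}\,\theta^{-2}\Lambda''(\theta)^{-1/2}\,e^{-\Lambda^*(s)}\qquad(s\to\infty),\tag{6.2}$$
and the error $O(e^{-2\Lambda^*(s)})$ is negligible in comparison.

The limit points of $\mathbb P(\chi>s)$ are thus positive for large $s$, and tend to $0$ as $s\to\infty$. By (iii), along a subsequence they equal $1-F_2(\alpha s+\alpha')$ for some $\alpha>0$ and $\alpha'\in\mathbb R$. In particular $\Lambda^*(s)\asymp s^{3/2}$, which forces $\beta>0$. Then $\theta\sim\sqrt{s/\beta}$ and $\Lambda''(\theta)\sim2\beta\theta$. Comparing (6.2) with the tail of $F_2$ gives
$$\Lambda^*(s)=\tfrac43(\alpha s+\alpha')^{3/2}-s/t_1+(m-\tfrac34)\log s+\text{const}+o(1).$$

Take Legendre transforms. With or without the logarithmic term, the maximizer is asymptotic to the same multiple of $\theta^2$. Hence, for some cubic polynomial $Q$,
$$\Lambda(\theta)=Q(\theta)-(2m-\tfrac32)\log\theta+o(1).$$
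The fourth difference $\sum_{i=0}^4(-1)^i\binom4i\Lambda((i+1)\theta)$ therefore tends to $(2m-\frac32)\log\frac{4096}{3645}>0$. But this difference is negative by (6.1), a contradiction. ∎

## 7. Proof of Theorem 5: the hard edge

Normalize $S=1$. Up to a constant factor, for $|z|\ge2$,
$$\Phi(z)=z^{-\alpha}\prod(1-a_j/z)^{-1}=z^{-\alpha}e^{1/z}(1+O(\vartheta)).$$
In (4.1), take for the contours the circles of radii $2$ and $3$, in either order. Then $K=K_0+O(\vartheta)$ locally uniformly on $\mathbb C^2$, where $K_0$ is built from $z^{-\alpha}e^{1/z}$. By [HHN, Lemma 6.2], after the substitution $(z,w)\mapsto(4/z,4/w)$,
$$\tfrac14K_0(x/4,y/4)=(x/y)^{\alpha/2}K_{{\rm Be},\alpha}(x,y).$$

Let $\mathcal E(x)=\mathbb P(x_{\min}>x)=\det(I-K)_{L^2(0,x)}$, and define $\mathcal E_0$ in the same way from $K_0$. By the Fredholm series and Hadamard's inequality, both functions are entire, and $\mathcal E-\mathcal E_0=O(\vartheta)$ on compact subsets of $\mathbb C$. This is the upper bound.

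For the lower bound, put $m=|\alpha|+1\ge2$. Let $e_m$ and $h_m$ be the elementary and complete symmetric polynomials in the $a_j$. Expanding (4.1) at infinity, with $z$ on the outer circle if $\alpha>0$ and $w$ on it if $\alpha<0$, gives
$$K(x,y)=\frac{x^{\alpha}}{\alpha!}\big(e_m+O(|x|+|y|)\big)\quad(\alpha>0),\qquad K(x,y)=\frac{y^{|\alpha|}}{|\alpha|!}\big(h_m+O(|x|+|y|)\big)\quad(\alpha<0).$$
The coefficient of $x^m$ in $1-\mathcal E$ is therefore $e_m/m!$ or $h_m/m!$. For $1-\mathcal E_0$ it is $1/m!^2$.

Now $m!\,e_m$ is the probability that $m$ independent samples from the distribution $(a_j)$ are distinct, so $m!\,e_m\le1-\vartheta$. Also $m!\,h_m$ is the sum, over all permutations of $m$ letters, of the power sums indexed by their cycle types. The identity and one transposition give $m!\,h_m\ge1+\vartheta$.

The functions $(\mathcal E-\mathcal E_0)/\vartheta$ thus form a normal family whose $m$th Taylor coefficients have modulus at least $1/m!^2$. No limit of such functions vanishes identically on $[0,s_0/4]$. This proves the lower bound. ∎
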